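\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,bbm,tikz-cd,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\unl}{\underline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

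\begin{document}
\title[Modular shuffle realization via leading terms]{Shuffle algebra realization for modular Yangians via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Hu and Hu determined the kernel and the image of the shuffle homomorphism of a positive Yangian of classical type in characteristic $p>3$, and identified the image with the small Yangian. We give a short self-contained proof of their theorem. Leading terms of shuffle elements are functionals on the enveloping algebra of a loop algebra, and for these the $p$-wheel condition reduces to counting orbits of a cyclic group. The proof uses no RTT presentation, no Hall--Littlewood basis, and no shuffle isomorphism over $\CC$ or $\ZZ[\frac12]$.
\end{abstract}

\maketitle

\section{Introduction}

The positive half of a Yangian maps to an algebra of symmetric rational functions of the kind introduced by Feigin--Odesskii \cite{FO97}. For classical types in characteristic zero, Tsymbaliuk and Hu--Tsymbaliuk \cite{Tsy21,HT24,HT26} proved that this map is an isomorphism. Their method filters the shuffle algebra by specialization maps indexed by Kostant partitions.

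Over an algebraically closed field $\kk$ of characteristic $p>3$, the map $\Psi_\kk\colon Y_n^>(\kk)\to W^{(n)}(\kk)$ is neither injective nor surjective. Chang--Hu--Hu \cite[Theorem 5.8]{CHH} showed that its kernel is generated by the $p$-th powers of the root vectors, and that its image is the subspace $\tilde W^{(n)}(\kk)$ cut out by a $p$-wheel condition. They also identified the quotient $Y_n^{>,[p]}$ by the kernel with the small Yangian $\bar y_n^>(\kk)$ and with its shuffle model $\bar W^{(n)}(\kk)$. Thus $\Psi_\kk$ induces isomorphisms
\[
Y_n^{>,[p]}\stackrel{\sim}{\longrightarrow}\bar y_n^>(\kk)\stackrel{\sim}{\longrightarrow}\bar W^{(n)}(\kk)\stackrel{\sim}{\longrightarrow}\tilde W^{(n)}(\kk).
\]

The proof in \cite{CHH} takes a PBW theorem from the RTT presentation and treats rank one by an induction on Hall--Littlewood polynomials. In higher rank it imports the triangularity, factorization and divisibility properties of specialization maps, which are established type by type in \cite{Tsy21,HT24,HT26}. It also passes through a shuffle realization of the integral form. We know of no other proof. The sequel \cite{CHH2} extends the identification of the small Yangian to the whole Yangian, building on \cite{CHH}.

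We prove the whole theorem (Theorem \ref{thm:main}) without these ingredients. Let $\fn$ be the positive nilpotent subalgebra of the underlying Lie algebra. The leading term of a shuffle element is a functional on $U(t^{-1}\fn[t^{-1}])$, and it is determined by this functional. The leading terms of the root vectors are dual to a basis of $t^{-1}\fn[t^{-1}]$, so their $p$-restricted monomials are linearly independent. This gives the kernel and the small Yangian. Conversely, a function satisfying the $p$-wheel condition has a leading term that is detected by a $p$-restricted PBW monomial, and a dimension count gives the image. Specialization maps occur because $\tilde W^{(n)}(\kk)$ is defined by them. We never order the Kostant partitions, and we evaluate a specialization exactly only when all its parts are equal. The case distinctions that remain are read off from one table with four rows. Beyond the definition of $\Psi_\kk$, we use only root systems, Chevalley bases and the PBW theorem for Lie algebras \cite{Hum72}.

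Several ideas come from earlier work. The description of functionals on current algebras by rational functions is due to Feigin--Stoyanovsky \cite{FS94}; see the introduction of \cite{Enr00}. Enriquez \cite{Enr03} used shuffle algebras and classical limits to prove PBW theorems in characteristic zero. Lemma \ref{lem:presentation} adapts the $\mathfrak{sl}_2$-argument behind Serre's theorem, and Lemma \ref{lem:omega} is close to the treatment of the contravariant form by Schechtman--Varchenko \cite{SV91}. Lemma \ref{lem:slope} is a form of the usual vanishing argument for specialization maps, and an analogue of cuspidality in \cite{KR11}. From \cite[Propositions 3.7 and 5.1]{CHH} we keep two short arguments: the use of homomorphisms from $U(\fn)$ to the Yangian, and the vanishing of rank one products on a $p$-wheel. Cancellation along orbits of a cyclic group also underlies the Frobenius maps of Yang--Zhao \cite{YZ26}.

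The sections have the following content.
\begin{itemize}[leftmargin=0.5cm]
\item Section \ref{sec:prelim} sets up the algebras and shows that ordered monomials span the Yangian.
\item Section \ref{sec:leading} pairs leading terms with the loop algebra and proves linear independence.
\item Section \ref{sec:spec} treats the specialization maps and defines $\tilde W^{(n)}(\kk)$.
\item Section \ref{sec:main} finds the image and the kernel, and identifies the small Yangian.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kk$ is algebraically closed of characteristic $p>3$, the letter $K$ stands for $\CC$ or $\kk$, and $R=\ZZ[\frac12]$. We write $\doteq$ for equality up to a factor in $K^\times$.

\subsection{Classical Lie algebras}

Let $\Delta^+$ be the set of positive roots of type $A_n$, $B_n$, $C_n$ or $D_n$. In terms of orthonormal vectors $\varepsilon_i$, the simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, except that $\alpha_n=\varepsilon_n$, $2\varepsilon_n$, $\varepsilon_{n-1}+\varepsilon_n$ in types $B,C,D$ respectively. Put $c_{ij}=(\alpha_j,\alpha_i^\vee)$. We identify $\unl k\in\NN^n$ with the weight $\sum k_i\alpha_i$, of height $|\unl k|=\sum k_i$.

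Let $\fg$ be the Chevalley Lie algebra over $K$, with simple root vectors $\se_i,\sff_i$, and let $\fn$ be the sum of its positive root spaces. In classical types,
\begin{equation}\label{eq:bound}
(\beta,\alpha_j^\vee)\leq 2\qquad\text{for every root }\beta\text{ and every }j.
\end{equation}
Moreover, the structure constant attached to two roots whose sum is a root is $\pm1$ or $\pm2$, so it is nonzero in $K$.

The positive roots are the weights of the following Lyndon words, where the letter $i$ has weight $\alpha_i$:
\[
\begin{array}{lll}
\text{all types:}&[i,j]=(i,\dots,j),& i\leq j\ \ (j<n\text{ in type }D),\\
B_n:&[i,n,j]=(i,\dots,n,n,\dots,j),& i<j\leq n,\\
C_n:&[i,n,j]=(i,\dots,n-1,n,n-1,\dots,j),& i<j<n,\\
&[i,n,i]=(i,\dots,n-1,i,\dots,n),& i<n,\\
D_n:&[i,n]=(i,\dots,n-2,n),& i<n,\\
&[i,n,j]=(i,\dots,n-2,n,n-1,\dots,j),& i<j<n.
\end{array}
\]
For a word $v=(i_1,\dots,i_l)$ put $\se_v=[\cdots[\se_{i_1},\se_{i_2}],\dots,\se_{i_l}]$. If the weights of all initial segments of $v$ are roots, then $\se_v$ is a Chevalley root vector up to a sign and a power of $2$. This defines a root vector $\se_\beta$ for every $\beta\in\Delta^+$ other than $[i,n,i]$, and we set $\se_{[i,n,i]}=[\se_{[i,n-1]},\se_{[i,n]}]$. Let $\iota(\beta)=n$ for $\beta=[i,n]$ in type $B$ and for $\beta=[i,n,i]$ in type $C$. Otherwise let $\iota(\beta)$ be the first letter of $\beta$. In all cases $\iota(\beta)$ occurs exactly once in $\beta$.

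\begin{Lemma}\label{lem:presentation}
Let $T$ be $\{0\}$, $\NN$ or $\ZZ$. The Lie algebra $\fn_T=\bigoplus_{r\in T}\fn t^r$ is presented by the generators $e_{i,r}=\se_it^r$ $(r\in T)$ and the relations
\begin{gather}
[e_{i,r},e_{j,s}]\ \text{ depends only on } i,\ j \text{ and } r+s,\label{eq:loop}\\
\Sym_{r_1,\dots,r_{1-c_{ij}}}\ad e_{i,r_1}\cdots\ad e_{i,r_{1-c_{ij}}}(e_{j,s})=0\qquad(i\neq j).\label{eq:serre}
\end{gather}
\end{Lemma}

\begin{proof}
Let $L$ be the Lie algebra so presented, and $\pi\colon L\to\fn_T$ the natural surjection. By \eqref{eq:loop}, $[e_{i,r},e_{i,s}]$ equals its own negative, so it vanishes. We show by induction on $|\gamma|$ that $\pi$ is injective on the weight space $L_\gamma$. Choose $j$ with $\mu=(\gamma,\alpha_j^\vee)>0$. The case $\gamma\in\NN\alpha_j$ is clear.

Suppose $\gamma=\alpha_k+m\alpha_j$ with $k\ne j$. Then $L_\gamma$ is spanned by the elements $\ad e_{j,r_1}\cdots\ad e_{j,r_m}(e_{k,s})$. They are symmetric in the $r_a$, so by \eqref{eq:loop} they depend only on $s+\sum r_a$. If $m>-c_{jk}$, they vanish by \eqref{eq:serre}, since $6\in K^\times$. Otherwise their images are nonzero and have distinct degrees in $t$.

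In the remaining case, let $M$ be the sum of the $L_\delta$ with $\delta\notin\NN\alpha_j$, and let $\fu=\pi(M)$. Both $M$ and $[M,M]$ are ideals. A left-normed commutator with two letters other than $j$ lies in $[M,M]$, so the bracket $b\colon(M\otimes M)_\gamma\to L_\gamma$ is onto. By induction, $\pi\otimes\pi$ identifies $M\otimes M$ with $\fu\otimes\fu$ in the weights $\gamma$ and $\gamma-\alpha_j$.

The space $\fu$ is a module over the copy of $\mathfrak{sl}_2$ generated by $\se=\se_j$ and $\sff=\sff_j$. The kernel $Q$ of the bracket $\fu\otimes\fu\to\fu$ is a submodule, and we must show that $b(v)=0$ for $v\in Q_\gamma$. By \eqref{eq:bound}, every weight $\delta$ of $Q$ has $(\delta,\alpha_j^\vee)\leq4$. So we may assume $\mu\le4$, and
\[
\begin{aligned}
0&=\sff\se v=(\se\sff-\mu)v&&\text{if }\mu=3,4,\\
0&=\sff^2\se^2v=(\se\sff-\mu)(\se\sff-2\mu-2)v&&\text{if }\mu=1,2.
\end{aligned}
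\]
The constant terms are invertible in $K$. Hence $v=\se v'$ with $v'\in Q_{\gamma-\alpha_j}$. By induction $b(v')=0$, and therefore $b(v)=[e_{j,0},b(v')]=0$.
\end{proof}

\subsection{Drinfeld presentation of the Yangian}

The $K$-algebra $Y_n^>(K)$ has generators $e_{i,r}$ $(1\leq i\leq n,\ r\in\NN)$. Its relations are \eqref{eq:serre} and
\[
[e_{i,r+1},e_{j,s}]-[e_{i,r},e_{j,s+1}]=\tfrac12(\alpha_i,\alpha_j)(e_{i,r}e_{j,s}+e_{j,s}e_{i,r}).
\]
By Lemma \ref{lem:presentation} with $T=\{0\}$, there are homomorphisms
\begin{equation}\label{eq:tau}
\tau_{i,r}\colon U(\fn)\to Y_n^>(K),\qquad \se_i\mapsto e_{i,r},\qquad \se_j\mapsto e_{j,0}\quad(j\neq i).
\end{equation}
The root vectors of \cite{CHH} are the elements $e_\beta(r)=\tau_{\iota(\beta),r}(\se_\beta)$. We write $Y_n^{>,[p]}$ for the quotient of $Y_n^>(\kk)$ by the two-sided ideal generated by all $e_\beta(r)^p$.

Fix any total order on $\Delta^+\times\NN$. For a finitely supported function $h\colon\Delta^+\times\NN\to\NN$, let $E_h$ be the ordered product of the $e_\beta(r)^{h(\beta,r)}$, and put
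\[
|h|=\sum h(\beta,r),\qquad h!=\prod h(\beta,r)!,\qquad N(h)=\sum h(\beta,r)(r+1-|\beta|).
\]
The weight of $h$ is that of $E_h$. We call $h$ \emph{$p$-restricted} if all its values are less than $p$.

\begin{Corollary}\label{cor:span}
For every choice of the order, the $E_h$ span $Y_n^>(K)$. Moreover, $[e_\beta(1),e_\beta(0)]$ is a linear combination of ordered monomials in the $e_\gamma(0)$, $\gamma\in\Delta^+$.
\end{Corollary}

\begin{proof}
Filter $Y_n^>(K)$ by placing $e_{i,r}$ in degree $r$. By Lemma \ref{lem:presentation}, $U(\fn[t])$ maps onto the associated graded algebra, and $\se_\beta t^r$ goes to the class of $e_\beta(r)$. So each filtered piece is spanned by the $E_h$ of at most that degree. Since $[\se_\beta t,\se_\beta]=0$, the commutator lies in the piece of degree $0$.
\end{proof}

\subsection{The shuffle algebra}

For $\unl k\in\NN^n$ let $X=\{x_{i,a}\mid 1\leq a\leq k_i\}$. The variable $x=x_{i,a}$ has \emph{colour} $i$ and weight $\alpha_x=\alpha_i$. Put
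\[
\zeta(x,y)=1+\frac{(\alpha_x,\alpha_y)}{2(x-y)},\qquad
\cD_X=\prod_{i<j,\ c_{ij}\neq0}\ \prod_{a,b}(x_{i,a}-x_{j,b}).
\]
When $(\alpha_x,\alpha_y)\ne0$, an \emph{arrow} $x\to y$ stands for the equation $y=x+\frac12(\alpha_x,\alpha_y)$, that is, for $\zeta(x,y)=0$. A \emph{wheel} is a cycle of arrows through distinct variables of the form
\[
x_{i,a_1}\to x_{j,b}\to x_{i,a_2}\to\dots\to x_{i,a_{1-c_{ij}}}\to x_{i,a_1}\qquad(c_{ij}<0).
\]
The space $W^{(n)}_{\unl k}(K)$ consists of the functions $F=f/\cD_X$ whose \emph{numerator} $f\in K[X]$ is symmetric in each colour and vanishes on every wheel. The direct sum $W^{(n)}(K)$ of these spaces is an associative algebra under
\begin{equation}\label{eq:star}
(F\star F')(X)=\sum_{X=A\sqcup A'}F(A)F'(A')\prod_{x\in A,\ y\in A'}\zeta(x,y),
\end{equation}
where $A$ and $A'$ have the weights of $F$ and $F'$. The \emph{shuffle homomorphism} is
\[
\Psi=\Psi_K\colon Y_n^>(K)\to W^{(n)}(K),\qquad e_{i,r}\mapsto x_{i,1}^r.
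\]
This is the setting of \cite[Sections 2.3 and 5]{CHH}. The functions whose numerators have coefficients in $R$ form an $R$-subalgebra $\W^{(n)}$ of $W^{(n)}(\CC)$, and reduction of coefficients is a ring homomorphism $\W^{(n)}\to W^{(n)}(\kk)$. Since $\iota(\beta)$ occurs once in $\beta$, we have
\begin{equation}\label{eq:shift}
\Psi(e_\beta(r))=x_{\iota(\beta),1}^r\,\Psi(e_\beta(0)).
\end{equation}

\section{Leading terms}\label{sec:leading}

\subsection{The pairing with the loop algebra}

Define $W^\circ=\bigoplus W^\circ_{\unl k}$ in the same way as $W^{(n)}(K)$, but read each arrow $x\to y$ as $x=y$, and replace $\zeta$ by $1$ in the product. This algebra is commutative, and it is graded by $\deg(f/\cD_X)=\deg f-\deg\cD_X$. If $F\in W^{(n)}_{\unl k}(K)$ has degree at most $N$, its homogeneous component of degree $N$ lies in $W^\circ$. Taking these components is compatible with products.

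Let $U=U(\fn[t,t^{-1}])$, and let $b_h\in U$ be the ordered product of the $(\se_\beta t^{-r-1})^{h(\beta,r)}$. For $u\in\fn$ define the current $u(z)=\sum_{r\in\ZZ}(ut^{-r-1})z^r$. Then
\begin{equation}\label{eq:ope}
[u(z),v(w)]=\delta(z,w)\,[u,v](w),\qquad \delta(z,w)=\sum_{r\in\ZZ}z^rw^{-r-1}.
\end{equation}
Given a functional $\chi$ on $U$, we say that a rational function \emph{represents} $\chi$ on the currents $u_1(z_1),\dots,u_m(z_m)$ if, for every permutation $(a_1,\dots,a_m)$, its expansion in the region $|z_{a_1}|\gg\dots\gg|z_{a_m}|$ equals $\chi(u_{a_1}(z_{a_1})\cdots u_{a_m}(z_{a_m}))$.

\begin{Lemma}\label{lem:pairing}
For $F\in W^\circ_{\unl k}$ there is a unique functional $\langle F,\cdot\rangle$ on $U$, supported in weight $\unl k$, which $F$ represents on the currents $\se_i(x_{i,a})$. It has the following properties.
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=0.8cm]
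\item It kills $U\fn[t]$. If $F\neq0$ is homogeneous of degree $N$, then $\langle F,b_h\rangle\neq0$ for some $h$, and every such $h$ has $N(h)=N$.
\item The product of $W^\circ$ is dual to the coproduct of $U$.
\item Suppose that $H$ represents it on $u_1(z_1),\dots,u_m(z_m)$, that the denominator of $H$ is a product of differences of variables, and that the pole along $z_1=z_2$ is at most simple. Then the residue $((z_1-z_2)H)|_{z_1=z_2}$ represents it on $[u_1,u_2](z_2),u_3(z_3),\dots,u_m(z_m)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The two expansions of $1/(z_1-z_2)$ differ by $\delta(z_1,z_2)$. So, for $H$ as in (3), two expansions that differ by exchanging the adjacent variables $z_1,z_2$ differ by $\delta(z_1,z_2)$ times the expansion of the residue. With \eqref{eq:ope}, this rule gives (3).

The same rule proves existence. Since $F$ is symmetric, its expansions define a functional on the free associative algebra on the symbols $\se_it^r$. By Lemma \ref{lem:presentation}, we must check that it kills \eqref{eq:loop} and \eqref{eq:serre}, inserted anywhere in a product of currents. Relation \eqref{eq:loop} reads $(z-w)[\se_i(z),\se_j(w)]=0$, and it is killed because the poles of $F$ are simple. For $\ad\se_i(z_1)\cdots\ad\se_i(z_{1-c_{ij}})(\se_j(w))$, apply the rule once for each bracket. The result is a product of delta functions and an iterated residue. If $c_{ij}=0$, there is no pole and the residue is zero. Otherwise its numerator is $f|_{z_1=\dots=z_{1-c_{ij}}=w}=0$.

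An expansion of $F$ contains no negative power of its last variable. So the functional kills $U\se_it^r$ for $r\geq0$, and hence kills $U\fn[t]$. The $b_h$ span $U/U\fn[t]$, and a nonzero function has nonzero expansions. If $F$ has degree $N$, the functional is supported in $t$-degree $-N-|\unl k|$. This proves (1). Part (2) holds because the currents are primitive.
\end{proof}

\subsection{Root vectors}

Map $\fn$ to $Y_n^>(K)$ by $\se_i\mapsto e_{i,0}$. Since $W^\circ$ is commutative, each commutator lowers the degree. Thus for $u\in\fn$ of weight $\gamma$, the function $\Psi(u)$ has degree at most $1-|\gamma|$. Let $\omega(u)\in W^\circ_\gamma$ be its component of that degree.

\begin{Lemma}\label{lem:omega}
For every $\beta\in\Delta^+$, the scalar $\lambda_\beta=\langle\omega(\se_\beta),\se_\beta t^{-1}\rangle$ is nonzero.
\end{Lemma}

\begin{proof}
The only $b_h$ of weight $\beta$ with $N(h)=1-|\beta|$ is $\se_\beta t^{-1}$. By Lemma \ref{lem:pairing}(1), it suffices to show that $\omega(\se_\beta)\neq0$. We have $\omega(\se_i)=1$, and \eqref{eq:star} gives
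\begin{equation}\label{eq:rec}
\omega([\se_i,v])(X)=\sum_{x\text{ of colour }i}\omega(v)(X\setminus x)\sum_{y\neq x}\frac{(\alpha_i,\alpha_y)}{x-y}.
\end{equation}
Put $\partial_ju=\frac12(\alpha_j,\alpha_j)[u,\sff_j]$. We claim that if $u$ has height at least $2$ and $z\in X$ has colour $j$, then
\[
\omega(u)(X)=z^{-1}\omega(\partial_ju)(X\setminus z)+O(z^{-2})\qquad\text{as }z\to\infty.
\]
In height $2$ this follows from $\omega([\se_j,\se_k])=(\alpha_j,\alpha_k)/(x_{j,1}-x_{k,1})$. In greater height write $u=[\se_i,v]$ with $v$ of weight $\gamma$, so that
\[
\partial_ju=\delta_{ij}(\alpha_j,\gamma)v+[\se_i,\partial_jv].
\]
The term $x=z$ of \eqref{eq:rec} yields the first summand. By induction, the other terms yield the second. This proves the claim.

If $\beta$ is not simple, choose $j$ with $\beta-\alpha_j\in\Delta^+$. Then $\partial_j\se_\beta\doteq\se_{\beta-\alpha_j}$, so $\omega(\se_\beta)\neq0$ by induction on the height.
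\end{proof}

By \eqref{eq:shift}, $\Psi(E_h)$ has degree at most $N(h)$. Its component $a_h$ of that degree is the product in $W^\circ$ of the functions $a_{\beta,r}=x_{\iota(\beta),1}^r\,\omega(\se_\beta)$, each taken $h(\beta,r)$ times.

\begin{Proposition}\label{prop:indep}
If $|h'|\leq|h|$, then
\begin{equation}\label{eq:triangular}
\langle a_h,b_{h'}\rangle=\delta_{h,h'}\,h!\prod_{\beta,r}\lambda_\beta^{h(\beta,r)}.
\end{equation}
Hence, over $\kk$, the $a_h$ with $h$ $p$-restricted are linearly independent, and so are the corresponding $\Psi_\kk(E_h)$.
\end{Proposition}

\begin{proof}
Write $\se_\beta t^{-r-1}$ as a commutator of generators in which the letter $\iota(\beta)$ carries the whole power of $t$. This shows that $\langle a_{\beta,r},\se_\beta t^{-r-1}\rangle=\lambda_\beta$. For reasons of weight and degree, $a_{\beta,r}$ kills $1$ and every other $\se_\gamma t^{-s-1}$. By Lemma \ref{lem:pairing}(2), $\langle a_h,b_{h'}\rangle$ is a sum over the ways to distribute the $|h'|$ factors of $b_{h'}$ among the $|h|$ factors of $a_h$. In a nonzero term each of the latter receives at least one factor. So the distribution is a bijection, and it must preserve the labels $(\beta,r)$. This proves \eqref{eq:triangular}. Finally, $h!\neq0$ in $\kk$ when $h$ is $p$-restricted.
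\end{proof}

\section{Specialization maps}\label{sec:spec}

\subsection{Definition and leading terms}

We arrange a set of variables of weight $\beta\in\Delta^+$ in a list, made of a \emph{head} followed by a \emph{tail}. Let $x_{\ell,1}$ and $x_{\ell,2}$ be the first and second variables of colour $\ell$ in the list, and put $y_\ell=x_{\ell,1}-x_{\ell,2}$. The table gives the colours of the head and the tail, and a polynomial $B_\beta$, for four families of roots. For every other root the head is the Lyndon word, the tail is empty, and $B_\beta=1$.
\begin{equation}\label{eq:table}
\footnotesize
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|l|l|l|l}
\beta&\text{head}&\text{tail}&B_\beta&\text{value of }y_\ell\\\hline
B:[i,n,j],\ j<n&i,\dots,n,n&n-1,\dots,j&\prod_{j}^{n-1}(y_\ell+1)\prod_{j}^{n-1}(y_\ell-1)&n-\ell-\frac12\\
C:[i,n,j],\ i<j&i,\dots,n&n-1,\dots,j&\prod_{j}^{n-1}(y_\ell+1)\prod_{j}^{n-2}(y_\ell-1)&n-\ell+1\\
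C:[i,n,i]&i,\dots,n-1&i,\dots,n&\prod_{i+1}^{n-1}(y_\ell+1)\prod_{i}^{n-2}(y_\ell-1)&-1\\
D:[i,n,j],\ j\leq n-2&i,\dots,n-1&n,n-2,\dots,j&\prod_{j}^{n-2}(y_\ell+1)\prod_{j}^{n-2}(y_\ell-1)&n-\ell-1
\end{array}
\end{equation}
Each variable $y$ except the first has a \emph{parent}, namely the nearest preceding $x$ with $(\alpha_x,\alpha_y)\neq0$. The one exception is that for $\beta=[i,n,i]$ the parent of $x_{i,2}$ is $x_{i,1}$. Given a parameter $w$, we assign the \emph{value} $w-\frac i2$ to the first variable, where $i$ is its colour. The values of the other variables are fixed by the arrows $\text{parent}\to\text{child}$. This gives the last column of the table.

Let $\unl d=(d_\beta)$ be a Kostant partition of $\unl k$, that is, $\sum d_\beta\beta=\unl k$. Split $X$ into groups, $d_\beta$ of them of weight $\beta$, with independent parameters $w_{\beta,1},\dots,w_{\beta,d_\beta}$. Let $f\in K[X]$ vanish on all wheels; it need not be symmetric. We define $\phi_{\unl d}(f)$ in three steps:
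\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item replace the head variables of all groups by their values;
\item divide by the product of the polynomials $B_\beta$ of all groups;
\item replace the tail variables by their values.
\end{enumerate}
The division is exact. Indeed, after (i) the equation $y_\ell\pm1=0$ completes a wheel through $x_{\ell,1},x_{\ell,2},x_{\ell\mp1,1}$, and the linear factors involved are pairwise coprime. Each factor is monic up to sign in a tail variable, so $\phi_{\unl d}$ commutes with reduction from $R$ to $\kk$. For $F=f/\cD_X$ we put $\phi_{\unl d}(F)=\phi_{\unl d}(f)$. When $\unl d$ consists of $m$ copies of $\beta$, we write $\phi_{m\beta}$.

These are the maps of \cite[Section 3.1]{CHH}. There the tail is first placed along a line with a second parameter $w'$, which gives the same quotient.\footnote{For $\beta=\alpha_n$ in types $C$ and $D$, our parameter differs from that of \cite{CHH} by a translation, which does not affect Definition \ref{def:tilde}. In type $D$ our divisor becomes $\prod_\ell(w-w'+n-\ell)(w-w'+n-\ell-2)$. The divisor printed in \cite{CHH} has $w$ and $w'$ exchanged. We read this as a misprint, since it is meant to be the one supplied by the wheel conditions.}

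List the parts of $\unl d$ as $\beta_1,\dots,\beta_m$, with parameters $w_1,\dots,w_m$. Let $\nu_{ss'}$ be the number of factors of $\cD_X$ that join the groups $s$ and $s'$.

\begin{Lemma}\label{lem:top}
Let $F\in W^{(n)}_{\unl k}(K)$ have degree at most $N$, and let $F^\circ$ be its component of degree $N$. Then $\phi_{\unl d}(F)$ has degree at most $N+|\unl k|-m+\sum_{s<s'}\nu_{ss'}$. Up to a factor in $K^\times$, its component of that degree is
\[
\prod_{s<s'}(w_s-w_{s'})^{\nu_{ss'}}\cdot\big\langle F^\circ,\se_{\beta_1}(w_1)\cdots\se_{\beta_m}(w_m)\big\rangle .
\]
\end{Lemma}

\begin{proof}
Inside a head or a tail, each variable after the first is joined by a factor of $\cD_X$ to exactly one earlier variable. A head and its nonempty tail are joined by $\deg B_\beta+1$ factors. Namely, there is a pair $(x_{\ell,2},x_{\ell\mp1,1})$ for each factor $y_\ell\pm1$, and one further pair, which in the four rows of \eqref{eq:table} is
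\[
(x_{n-1,2},x_{n,2}),\qquad(x_{n-1,2},x_{n,1}),\qquad(x_{n,1},x_{n-1,1}),\qquad(x_{n,1},x_{n-2,1}).
\]
This count gives the bound on the degree. The component $q$ of that degree is obtained from the numerator of $F^\circ$ by steps (i)--(iii) with all constants dropped. That is, we set the $s$-th head equal to $w_s$ and the $s$-th tail equal to $w_s'$, divide by $\prod_s(w_s-w'_s)^{\deg B_{\beta_s}}$, and put $w_s'=w_s$.

Now apply Lemma \ref{lem:pairing}(3) repeatedly to $F^\circ$. First merge the variables of each head, and of each tail, one at a time in the listed order. Then merge each tail with its head. By the count above and the exactness of the division, each pole we meet is at most simple, and the final residue is $\pm q/\prod(w_s-w_{s'})^{\nu_{ss'}}$. The element of $\fn$ built in a group is $[\se_{\rm head},\se_{\rm tail}]$, or $\se_{\rm head}$ if the tail is empty. The initial segments of heads and tails are roots, so this element is a nonzero multiple of $\se_{\beta_s}$.
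\end{proof}

By Lemmas \ref{lem:omega} and \ref{lem:top}, $\phi_\beta(\Psi(e_\beta(0)))$ is a nonzero constant. If $w-\kappa_\beta$ is the value of $x_{\iota(\beta),1}$, then \eqref{eq:shift} gives
\begin{equation}\label{eq:one}
\phi_\beta(\Psi(e_\beta(r)))=c_\beta(w-\kappa_\beta)^r,\qquad\text{where $c_\beta\in R$ is nonzero in $\kk$.}
\end{equation}

\subsection{Multiples of one root}

Fix $\beta\in\Delta^+$ with first letter $i$, and put $\hbar_\beta=\frac12(\beta,\beta)$. The \emph{slope} of a nonzero weight $\unl k$ is $\sigma(\unl k)=k_i/|\unl k|$. Take two groups $A,A'$ of weight $\beta$ with parameters $w_1,w_2$. Let $Z_\beta(w_1-w_2)$ be the value of
\begin{equation}\label{eq:Z}
\frac{\cD_{A\sqcup A'}}{\cD_A\cD_{A'}}\cdot\prod_{x\in A,\ y\in A'}\zeta(x,y).
\end{equation}

\begin{Lemma}\label{lem:slope}
Let $\gamma\in\Delta^+$ satisfy $\sigma(\gamma)\geq\sigma(\beta)$, and let $F\in W^{(n)}_\gamma(\CC)$ and $F'\in W^{(n)}_{m\beta-\gamma}(\CC)$. If $\gamma\neq\beta$, then $\phi_{m\beta}(F\star F')=0$. If $\gamma=\beta$, then
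\[
\phi_{m\beta}(F\star F')=\sum_{s=1}^m\phi_\beta(F)(w_s)\,\phi_{(m-1)\beta}(F')(\{w_{s'}\}_{s'\neq s})\prod_{s'\neq s}Z_\beta(w_s-w_{s'}).
\]
\end{Lemma}

\begin{proof}
Let $V$ be the product of the differences of variables of equal colour. Its value is nonzero over $\CC$, so we may compute with $V$ times the numerator of $F\star F'$. Let $f_A$ be the summand of \eqref{eq:star} indexed by $A$, multiplied by $V\cD_X$. This polynomial vanishes on every wheel, since a wheel lies in $A$, lies in $A'$, or contains an arrow from $A$ to $A'$. So $\phi_{m\beta}$ applies to each $f_A$.

Suppose that a variable $y\in A'$ has its parent $x$ in $A$. Then $f_A$ is divisible by $l=x-y+\frac12(\alpha_x,\alpha_y)$, whose value is zero. If $y$ is in a head, step (i) kills $f_A$. If $y$ is in a tail, then after step (i) the factor $l$ is coprime to the divisor in step (ii). Indeed, either $l$ involves two tail variables, or $y$ is the first variable of its tail; and by \eqref{eq:table}, no factor of $B_\beta$ containing that variable has value zero. So step (iii) kills the quotient.

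Thus only those $A$ contribute that contain all children of their elements. Suppose such an $A$ meets a group in a proper nonempty subset. That subset omits the first variable. So it has no variable of colour $i$, unless $\beta=[i,n,i]$ and it contains the whole tail. In that case it has half of the variables of colour $i$ in the group, and more than half of all its variables. Either way its slope is less than $\sigma(\beta)$.

Since $\sigma(\gamma)\geq\sigma(\beta)$, it follows that $A$ is a union of groups. As $\gamma$ is a root, $A$ is a single group and $\gamma=\beta$. These $m$ summands give the formula.
\end{proof}

Define
\[
g_\beta(u)=\tfrac12\big(Z_\beta(u)+Z_\beta(-u)\big),\qquad G_\beta=\prod_{1\leq s<s'\leq m}g_\beta(w_s-w_{s'}).
\]

\begin{Proposition}\label{prop:G}
{\rm(1)} We have $g_\beta\in R[u]$. Its leading term is $\pm u^\nu$, where $\nu$ is the number of factors of $\cD_X$ joining two groups of weight $\beta$.

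{\rm(2)} The image under $\phi_{m\beta}\circ\Psi$ of the weight $m\beta$ part of $Y_n^>(K)$ is spanned by the polynomials
\begin{equation}\label{eq:G}
\phi_{m\beta}\Psi\big(e_\beta(r_1)\cdots e_\beta(r_m)\big)=c_\beta^m\,G_\beta\cdot\Sym\Big(\prod_s(w_s-\kappa_\beta)^{r_s}\prod_{s<s'}\frac{w_s-w_{s'}+\hbar_\beta}{w_s-w_{s'}}\Big),
\end{equation}
where $\Sym$ is the sum over all permutations of $w_1,\dots,w_m$.
\end{Proposition}

\begin{proof}
First let $K=\CC$. Order $\Delta^+\times\NN$ so that the slopes do not increase. The first factor of an ordered monomial of weight $m\beta$ then has slope at least $\sigma(\beta)$. By Lemma \ref{lem:slope} and induction on $m$, the map $\phi_{m\beta}\Psi$ kills every ordered monomial that involves a root other than $\beta$. The same lemma and \eqref{eq:one} show that the left side of \eqref{eq:G} equals
\[
c_\beta^m\Sym\Big(\prod_s(w_s-\kappa_\beta)^{r_s}\prod_{s<s'}Z_\beta(w_s-w_{s'})\Big).
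\]

Take $m=2$ and $u=w_1-w_2$. Then $e_\beta(0)^2$ is sent to $2c_\beta^2g_\beta(u)$, so $g_\beta$ is a polynomial. The commutator $[e_\beta(1),e_\beta(0)]$ is sent to $c_\beta^2u(Z_\beta(u)-Z_\beta(-u))$. By Corollary \ref{cor:span}, this is a scalar multiple of $g_\beta(u)$. Hence $Z_\beta(u)=g_\beta(u)(1+c/u)$ for some $c\in\CC$.

The first factor of \eqref{eq:Z} is symmetric in $A$ and $A'$, so its value is an even polynomial with leading term $\pm u^\nu$. The second factor has value $1+\hbar_\beta/u+O(u^{-2})$. Therefore $g_\beta$ has leading term $\pm u^\nu$, and $c=\hbar_\beta$. The roots of $g_\beta=uZ_\beta/(u+\hbar_\beta)$ lie in $\frac12\ZZ$, which proves (1). Since $g_\beta$ is even, $G_\beta$ is symmetric, and \eqref{eq:G} follows.

Both \eqref{eq:G} and the vanishing on the other ordered monomials are identities over $R$, so they also hold over $\kk$. Corollary \ref{cor:span} now gives (2).
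\end{proof}

Formula \eqref{eq:G} shows that, up to a nonzero constant, $G_\beta$ is the factor denoted by the same symbol in \cite[Lemma 3.2]{CHH}. For a general $\unl d$ we form $G_\beta$ in the variables $w_{\beta,1},\dots,w_{\beta,d_\beta}$.

\begin{Definition}\label{def:tilde}
The space $\tilde W^{(n)}_{\unl k}(\kk)$ consists of the $F\in W^{(n)}_{\unl k}(\kk)$ with the following property. For every Kostant partition $\unl d$ of $\unl k$, the reduced specialization $\xi_{\unl d}(F)=\phi_{\unl d}(F)/\prod_\beta G_\beta$ is a polynomial, and for every $\beta$ with $d_\beta\geq p$ it vanishes on the $p$-wheel
\begin{equation}\label{eq:pwheel}
w_{\beta,1}=w_{\beta,2}+\hbar_\beta=\dots=w_{\beta,p}+(p-1)\hbar_\beta.
\end{equation}
We put $\tilde W^{(n)}(\kk)=\bigoplus_{\unl k}\tilde W^{(n)}_{\unl k}(\kk)$.
\end{Definition}

This is the space of \cite[Section 5.2]{CHH}. As noted there, $\xi_{\unl d}(F)$ is always a polynomial. Our proof does not use this fact, and Remark \ref{rem:all} recovers it.

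\section{Shuffle algebra realization for modular Yangians}\label{sec:main}

\subsection{The image $\im(\Psi_\kk)$}

For a set $X$ of coloured variables, let $\Lambda_X\subset K[X]$ be the ring of polynomials symmetric in each colour. Let $S_X\subset\Lambda_X$ be the space of numerators of elements of $\im(\Psi)$. By \eqref{eq:star}, $S_X$ is spanned by the polynomials
\begin{equation}\label{eq:S}
\Sym_X\Big(q\,\cD_X\prod_{x\prec y}\zeta(x,y)\Big).
\end{equation}
Here $q\in K[X]$, the symbol $\prec$ is a total order on $X$, and $\Sym_X$ is the sum over all colour-preserving permutations. In particular, $S_X$ is an ideal of $\Lambda_X$.

\begin{Lemma}\label{lem:restrict}
If $X=X_1\sqcup\dots\sqcup X_l$, then $S_X\subset S_{X_1}\otimes\dots\otimes S_{X_l}$.
\end{Lemma}

\begin{proof}
The right side is the intersection of the spaces $S_{X_a}\otimes K[X\setminus X_a]$. So it suffices to show that $S_X\subset S_A[A']$ when $X=A\sqcup A'$. Let $V\in\Lambda_A[A']$ be the product of the differences of variables of equal colour that are not both in $A$. Let $f$ be as in \eqref{eq:S}, and split its sum into cosets of the permutation group of $A$. The $A$-symmetric polynomial $V\cD_X/\cD_A$ clears the denominator of every $\zeta$ that involves a variable of $A'$. Hence $Vf\in S_A[A']$. As a polynomial in $A'$, $V$ has lexicographically leading coefficient $\pm1$. So it acts injectively on $(\Lambda_A/S_A)[A']$, and $f\in S_A[A']$.
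\end{proof}

\begin{Proposition}\label{prop:inclusion}
We have $\im(\Psi_\kk)\subset\tilde W^{(n)}(\kk)$.
\end{Proposition}

\begin{proof}
Let $F\in\im(\Psi_\kk)$ and fix $\unl d$. Apply Lemma \ref{lem:restrict} with one block for each $\beta$, namely the union of the groups of weight $\beta$. By Proposition \ref{prop:G}, $\xi_{\unl d}(F)$ is a linear combination of products, over all $\beta$, of the symmetrized sums in \eqref{eq:G}. These sums are polynomials. In characteristic $p$, the equations \eqref{eq:pwheel} say that $w_{\beta,s+1}-w_{\beta,s}+\hbar_\beta=0$ for all $s\in\ZZ/p$. Every ordering of the variables puts some $w_{\beta,s+1}$ before $w_{\beta,s}$, and no denominator vanishes identically on \eqref{eq:pwheel}. So each term of the sum attached to $\beta$ vanishes there.
\end{proof}

\begin{Lemma}\label{lem:detect}
Let $F^\circ$ be the leading term of a nonzero $F\in\tilde W^{(n)}_{\unl k}(\kk)$. Then $\langle F^\circ,b_h\rangle\neq0$ for some $p$-restricted $h$.
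\end{Lemma}

\begin{proof}
By Lemma \ref{lem:pairing}(1), we may choose $h$ with $\langle F^\circ,b_h\rangle\neq0$ and with $m=|h|$ minimal. By the PBW theorem, $F^\circ$ kills every product of fewer than $m$ elements of $\fn[t,t^{-1}]$. So on a product of $m$ elements its value is independent of their order, and is zero if one of them lies in $\fn[t]$. Put $d_\beta=\sum_rh(\beta,r)$. It follows that the homogeneous series
\[
P=\Big\langle F^\circ,\ \prod_\beta\prod_{s=1}^{d_\beta}\se_\beta(w_{\beta,s})\Big\rangle
\]
is a nonzero polynomial, symmetric in the variables of each root.

By Lemma \ref{lem:top} and Proposition \ref{prop:G}(1), the leading term of $\xi_{\unl d}(F)$ is a nonzero constant times $P$ times a product of differences $w_{\beta,s}-w_{\gamma,s'}$ with $\beta\neq\gamma$. Taking leading terms in the $p$-wheel condition therefore gives
\begin{equation}\label{eq:diag}
P|_{w_{\beta,1}=\dots=w_{\beta,p}=w}=0\qquad\text{whenever }d_\beta\geq p.
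\end{equation}

Suppose that $h(\beta,r)\geq p$. Then $\langle F^\circ,b_h\rangle$ is the coefficient in $P$ of a monomial $(w_{\beta,1}\cdots w_{\beta,p})^rM$, where $M$ involves only the other variables. The coefficient of $w^{pr}M$ in \eqref{eq:diag} is the sum of the coefficients in $P$ of all $w_{\beta,1}^{r_1}\cdots w_{\beta,p}^{r_p}M$ with $\sum r_a=pr$. Rotating $(r_1,\dots,r_p)$ preserves these coefficients, and every orbit except $\{(r,\dots,r)\}$ has $p$ elements. So the sum equals $\langle F^\circ,b_h\rangle\neq0$, a contradiction. Hence $h$ is $p$-restricted.
\end{proof}

\begin{Proposition}\label{prop:image}
The $\Psi_\kk(E_h)$ with $h$ $p$-restricted form a basis of $\tilde W^{(n)}(\kk)$. In particular, $\im(\Psi_\kk)=\tilde W^{(n)}(\kk)$.
\end{Proposition}

\begin{proof}
Fix $\unl k$ and $N$. Let $H$ be the finite set of $p$-restricted $h$ of weight $\unl k$ with $N(h)=N$. Let $\mathcal V$ be the space of degree $N$ components of those elements of $\tilde W^{(n)}_{\unl k}(\kk)$ that have degree at most $N$. By Lemma \ref{lem:detect}, pairing with the $b_h$, $h\in H$, embeds $\mathcal V$ in $\kk^H$. By Propositions \ref{prop:inclusion} and \ref{prop:indep}, $\mathcal V$ contains the linearly independent elements $a_h$, $h\in H$. So they are a basis of $\mathcal V$. Degrees in weight $\unl k$ are bounded below, and induction on $N$ finishes the proof.
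\end{proof}

\subsection{The small Yangian $\bar y_n^>(\kk)$}

Let $\Y_n^>$ be the $R$-subalgebra of $Y_n^>(\CC)$ generated by all $e_{i,r}^m/m!$.

\begin{Lemma}\label{lem:divided}
We have $\Psi(\Y_n^>)\subset\W^{(n)}$, and $e_\beta(r)^m/m!\in\Y_n^>$ for all $\beta,r,m$.
\end{Lemma}

\begin{proof}
The function $\Psi(e_{i,0}^m)$ is a polynomial of degree at most $0$, and its component of degree $0$ is $m!$. Hence $\Psi(e_{i,r}^m/m!)=(x_{i,1}\cdots x_{i,m})^r$, which proves the inclusion.

Let $\mathcal A\subset U(\fn)$ be the $R$-subalgebra generated by all $\se_j^m/m!$, where $K=\CC$. By \eqref{eq:tau}, it suffices to show that $\se_\beta^m/m!\in\mathcal A$. We use induction on $|\beta|$. If $\beta$ is not simple, choose $j$ with $\mu=(\beta,\alpha_j^\vee)>0$. Then $\gamma=\beta-\mu\alpha_j$ is a positive root, and $\beta+\alpha_j$ is not a root by \eqref{eq:bound}. So the conjugate of $\se_\gamma$ by $\exp(z\se_j)$ is a polynomial in $z$ with leading coefficient in $R^\times\se_\beta$. This conjugation preserves $\mathcal A[[z]]$. Apply it to $\se_\gamma^m/m!$ and take the leading coefficient.
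\end{proof}

The \emph{small Yangian} $\bar y_n^>(\kk)$ is the subalgebra of $\Y_n^>\otimes_R\kk$ generated by the elements $(e_\beta(r)^m/m!)\otimes1$ with $m<p$. These factorials are invertible in $\kk$, so the $e_{i,r}\otimes1$ already generate it. Let $\bar W^{(n)}(\kk)$ be the subalgebra of $\W^{(n)}\otimes_R\kk$ generated by the $x_{i,1}^r\otimes1$.

The relations of the Yangian are defined over $R$, and $e_\beta(r)^p\otimes1=0$ by Lemma \ref{lem:divided}. So there are homomorphisms
\begin{equation}\label{eq:chain}
Y_n^{>,[p]}\xrightarrow{\ \bar\varphi\ }\bar y_n^>(\kk)\xrightarrow{\ \bar\Psi\ }\bar W^{(n)}(\kk)\xrightarrow{\ \phi\ }\im(\Psi_\kk),
\end{equation}
given by $e_{i,r}\mapsto e_{i,r}\otimes1$, by $\Psi\otimes1$, and by reduction of coefficients. Each sends generators onto generators, so each is surjective. Their composite $\bar\Psi_\kk$ is induced by $\Psi_\kk$.

By Corollary \ref{cor:span}, the $p$-restricted $E_h$ span $Y_n^{>,[p]}$. By Proposition \ref{prop:indep}, their images under $\bar\Psi_\kk$ are linearly independent. Thus $\bar\Psi_\kk$ is injective, and all three maps in \eqref{eq:chain} are bijective. Together with Proposition \ref{prop:image}, this proves the theorem of Chang--Hu--Hu.

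\begin{Theorem}\label{thm:main}
Let $\fg$ be of type $A_n$, $B_n$, $C_n$ or $D_n$, and let $p>3$. The kernel of $\Psi_\kk\colon Y_n^>(\kk)\to W^{(n)}(\kk)$ is the two-sided ideal generated by the $e_\beta(r)^p$, and its image is $\tilde W^{(n)}(\kk)$. The following square commutes, and its four arrows are isomorphisms of $\kk$-algebras:
\[
\begin{tikzcd}
Y^{>,[p]}_n \arrow[d,"\bar\varphi"'] \arrow[r,"\bar\Psi_\kk"] & \tilde W^{(n)}(\kk)\\
\bar y^>_n(\kk) \arrow[r,"\bar\Psi"'] & \bar W^{(n)}(\kk) \arrow[u,"\phi"']
\end{tikzcd}
\]
\end{Theorem}

\begin{Remark}\label{rem:all}
The same argument describes the whole shuffle algebra. By Lemma \ref{lem:divided}, $\Psi_\CC(E_h)/h!$ lies in $\W^{(n)}$ for every $h$, so it defines an element $F_h$ of $W^{(n)}(K)$. Divide \eqref{eq:triangular} by $h!$ over $\CC$ and then pass to $K$. The leading terms of the $F_h$ pair triangularly with the $b_h$, with nonzero diagonal entries. By Lemma \ref{lem:pairing}{\rm(1)} they are a basis of $W^\circ$, so the $F_h$ are a basis of $W^{(n)}(K)$.

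For $K=\CC$, this and Corollary \ref{cor:span} recover the isomorphism $Y_n^>(\CC)\cong W^{(n)}(\CC)$ of \cite{Tsy21,HT24,HT26}. Lemma \ref{lem:restrict} and Proposition \ref{prop:G} show that $\prod_\beta G_\beta$ divides $\phi_{\unl d}(F_h)$ over $\CC$. Since $\pm g_\beta$ is monic, it does so over $R$ and over $\kk$. Hence $\xi_{\unl d}(F)$ is a polynomial for every $F\in W^{(n)}_{\unl k}(\kk)$.
\end{Remark}

\end{document}
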